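# The topology of the arc compactification of bordered moduli space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F=F_{g,r}^s$ be an oriented surface of genus $g$ with $r\ge1$ boundary components and $s$ punctures, where $2g-2+r+s>0$. Each boundary component has one distinguished point. Let $Arc'(F)$ be the simplicial complex of families of disjoint essential arcs ending at these points. Penner's arc complex is its quotient by the pure mapping class group,
$$Arc(F)=Arc'(F)/PMC(F),\qquad \dim Arc(F)=N=6g-7+4r+2s .$$

**Previous results.** The main theorem of [P1] says that the quasi-filling part $Arc_\#(F)$ is equivariantly proper homotopy equivalent to $M(F)/\mathbb R_+$, where $M(F)$ is the bordered moduli space. Its intended consequence, conditional on a sphericity conjecture, was that $Arc(F)$ compactifies this space to a sphere. There have since been two advances.

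* The homotopy equivalence can be replaced by a homeomorphism (Luo [Lu], Mondello [M]). The added points are equivalence classes of stable curves (Kontsevich [K], Looijenga [Lo], Mondello [M]).
* The sphericity conjecture is false. Penner [P2], using an argument of Sullivan, proved that $Arc(F)$ is a PL sphere exactly for
$$F_{0,1}^s,\qquad F_{0,r}^s\ \ (r+s=3),\qquad F_{1,1}^0,\qquad F_{1,1}^1. \tag{1}$$
It is a non-spherical PL manifold for exactly four surfaces.

Penner then asked for the topological type of $Arc(F)$, beginning with these four manifolds [P3, Problem 6]. I know of no earlier identification of them, and of no connectivity bound for $Arc(F)$ that grows with $F$. Vanishing theorems are known for related spaces: rationally for quotients of the curve complex (Boggi; see [Pu]), and in a range independent of the genus for Sullivan diagrams [BE].

**New results.** We show that the conclusion sought in [P1] holds for every surface in a range of degrees that grows linearly with the Euler characteristic.

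**Theorem A.** *The compactification $Arc(F)$ of $M(F)/\mathbb R_+$ is $(2g+r+s-4)$-connected. If $g=0$, it is $(r+s-3)$-connected.*

The genus zero bound is attained. The general bound is attained up to an error of at most $2$ in every large genus.

**Theorem B.**

1. *For $s\ge2$, $H^s(Arc(F_{0,2}^s);\mathbb Q)\neq0$.*
2. *Let $g\ge1$, $s\ge 2g$ and $\Gamma_{g,1}=PMC(F_{g,1}^0)$. For every $j$, the group $H_j(\Gamma_{g,1};\mathbb Q)$ is a direct summand of $\widetilde H^{N-2g-j}(Arc(F_{g,1}^s);\mathbb Q)$.*
3. *For $g=3$, $g=5$ and $g\ge7$, the $(4g-3)$-connected space $Arc(F_{g,1}^{2g})$ has nonzero rational cohomology in degree $4g$.*

We also identify the four manifolds. Write $S^2\tilde\times S^5$ for the nontrivial linear $S^5$-bundle over $S^2$.

**Theorem C.** *There are PL homeomorphisms*
$$Arc(F_{0,2}^2)\cong S^2\times S^3,\qquad Arc(F_{0,3}^1)\cong Arc(F_{1,2}^0)\cong S^2\tilde\times S^5,\qquad Arc(F_{0,4}^0)\cong S^2\times S^7 .$$

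**Theorem D.** *Outside the list (1), $Arc(F)$ does not have the rational homology of a sphere.*

We do not determine the exact connectivity of every $Arc(F)$.

Throughout, $X=X(F)$ is the open cone on $Arc(F)$, that is, the space of orbits of weighted arc families, including the empty family. Thus
$$H_c^k(X)=\widetilde H^{k-1}(Arc(F)).$$

## 2. A vanishing theorem for decorated graphs

Cohomology in §§2–3 has coefficients in an arbitrary field.

A *decoration* of a space $S$ is a finite family of disjoint nonempty finite subsets $B\subset S$, called *blocks*. Each block has a genus $g_B\ge0$ and a set of labels, and each label $1,\dots,s$ belongs to exactly one block. A one-point block of genus $0$ without labels is not allowed. Points of blocks are *occupied*. The *rank* of the decoration is
$$h=\sum_B(|B|-1+g_B).$$

A tuple $(a_1,b_1,\dots,a_h,b_h,y_1,\dots,y_s)\in S^{2h+s}$ defines a decoration as follows. Form the abstract multigraph on these points with edges $a_jb_j$. Its components are the blocks, their first Betti numbers are the genera, and the label $l$ goes to the block of $y_l$.

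Every decoration of rank $h$ arises in this way. Let $Q_h(S)$ be the space of these decorations, with the quotient topology. When two occupied points collide, their blocks merge if they are different. Otherwise the genus of their block increases by one.

An *open graph* is a finite graph with some univalent vertices removed, so that no component is compact.

**Proposition 1.** *If $S$ is an open graph, then $H_c^k(Q_h(S))=0$ for $k<2h+s$.*

The normal form in the proof resembles the descending diagrams of [BHLR]. The switches in Step 3 generate an equivalence relation studied by Stanley [St].

**Proof.** The one-point compactification $Q_h(S)^+$ is a quotient of the smash power $(S^+)^{\wedge(2h+s)}$, by a relation that every pointed map preserves. Its homotopy type therefore depends only on the pointed homotopy type of the connected graph $S^+$. So we may assume that $S$ is a disjoint union of oriented lines. Order the lines, so that $S$ is totally ordered.

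The decorations of a given combinatorial type with $n$ occupied points form an open $n$-cell. In the cellular complex $C$ computing $H_c^*$, the coboundary is the sum of all ways to split the $j$th point into two adjacent points, with sign $(-1)^j$. Write it as $\delta_0+\delta_1$. Here $\delta_0$ puts the two points in different blocks and $\delta_1$ puts them in the same block. The total genus $\gamma=\sum g_B$ is preserved by $\delta_0$ and lowered by one by $\delta_1$.

We shall twice meet a *cube complex*. Its basis is the set of subsets of a finite set $I$, and its differential removes one element in all possible ways, with coefficients $\pm1$. If $I\ne\emptyset$, it is the cone of an isomorphism and hence acyclic.

**Step 1: the cohomology of $\delta_0$.** A *diagram* is a cell all of whose blocks have one of three forms:

* a *chord*: two points, genus $0$, no label, with left end written $\mathsf L$ and right end $\mathsf R$;
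* a *bead* $\bullet$: one point, genus $1$, no label;
* one point of genus $0$ with one label.

Diagrams have degree $2h+s-\gamma$, the largest possible for the given $\gamma$. Order the letters by
$$\mathsf R<1<\dots<s<\bullet<\mathsf L.$$

Every cell $c$ *expands* to a diagram. The *prefix* $P$ of a block $b_1<\dots<b_k$ consists of its labels in increasing order, followed by $g_B$ beads. If $k=1$, replace $b_1$ by the string $P$. If $k>1$, replace $b_1$ by $P\mathsf L$, each intermediate point by $\mathsf{RL}$, and $b_k$ by $\mathsf R$. Join the $\mathsf L$ of $b_i$ to the $\mathsf R$ of $b_{i+1}$. Let $w(c)$ be the resulting word, read along all of $S$.

*Claim. If $c'$ occurs in $\delta_0c$, then $w(c')\ge w(c)$ lexicographically. Equality holds exactly when the splitting cuts the string of one point into two pieces.*

Suppose $b\in B$ splits into $b'<b''$, and $B$ splits into $B_1,B_2$ with $\min B_1<\min B_2$. Let $P,P_1,P_2$ be the three prefixes.

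* Suppose $|B_1|=1$. Then $b=\min B$, and the only change is that the nondecreasing word $P$ is replaced by its rearrangement $P_1P_2\ge P$. Equality means a cut.
* Suppose $|B_1|>1$ and $P_2\neq\emptyset$. The first change replaces $P\mathsf L$ by $P_1\mathsf L$. This is larger, because $P_1$ is a proper subword of the nondecreasing word $P$.
* Suppose $|B_1|>1$ and $P_2=\emptyset$. Then $|B_2|>1$, and $z=\min B_2$ has string $\mathsf L$. If $z>\max B_1$, we have cut a string $\mathsf{RL}$. Otherwise the strings before $z$ are unchanged, and the word increases for one of two reasons. If $z\ne b''$, then $z$ comes from a noninitial point of $B$, whose string began with $\mathsf R$. If $z=b''$, an $\mathsf L$ is inserted before a run $\mathsf L^t$, $t\geq0$, which in $w(c)$ is followed by a smaller letter. That run consists of initial points of other blocks and is unchanged.

This proves the claim.

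Call two consecutive points on one line of a diagram a *joint* if they read $\mathsf{RL}$, or read $xy$ with $x$ a label or bead and $x\le y$. The cells expanding to a given diagram are obtained by merging an arbitrary subset of its joints. So, after filtering by $w$, the associated graded complex of $(C,\delta_0)$ is a sum of cube complexes. Consequently $H=H(C,\delta_0)$ has a basis consisting of the diagrams without joints, which we call *normal*.

The part of $H$ of total genus $\gamma$ lies in the single degree $2h+s-\gamma$. The spectral sequence of the genus filtration therefore gives $H^*(C)\cong H^*(H,\delta_1)$. It remains to prove that $(H,\delta_1)$ is exact where $\gamma>0$.

**Step 2: a formula for $\delta_1$.** On each line, a normal diagram reads $\mathsf L^au$, where $u$ contains no $\mathsf L$. Call the beginning of $u$ the *turning point*. Beads occur singly, either at a turning point or directly after an $\mathsf R$. Thus normal diagrams correspond to pairs $(D,M)$, where $D$ is a normal diagram without beads and $M$ is a set of chords and lines.

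Define $[D,M]\in H$ as follows. Put a bead at the turning point of each line in $M$. For each chord in $M$, put a bead directly before or directly after its $\mathsf R$. Sum over all these choices.

The $\delta_0$-coboundaries of one-point blocks give the relations $\bullet\bullet=0$ and $l\bullet=-\bullet l$ in $H$, for every label $l$. Use them to move beads to the left past labels. Then $[D,M]$ equals the normal diagram $(D,M)$ plus a combination of normal diagrams with smaller sum of bead positions. So the elements $[D,M]$ form a basis of $H$.

Now consider an unlabelled genus zero block of three points, in positions $p<q<q+1$, with the last two on the same line. Apply $\delta_0$, and name the resulting chords $a,b$. The two terms $a\cdots bab$ cancel, leaving the following relation in $H$:
$$(-1)^p\,(ab\cdots ab+ab\cdots ba)+(-1)^q\,(a\cdots abb-a\cdots bba)=0. \tag{2}$$

The map $\delta_1$ replaces a bead in position $j$ by a *short chord*, meaning one whose ends are consecutive on a line, with sign $(-1)^j$. If $a\in M$ has its left end in position $p$, its two bead placements contribute
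$$(-1)^{q+1}(a\cdots abb-a\cdots bba)$$
for the appropriate $q$. Neither $p$ nor $q$ depends on the placements chosen for the other beads. Hence (2) gives
$$\delta_1[D,M]=\sum_{\text{chords }a\in M}\pm\big([D_a',M-a]+[D_a'',M-a]\big)+\sum_{\text{lines }\ell\in M}\pm[D_\ell,M-\ell]. \tag{3}$$
Here $D_a'$ and $D_a''$ are the two ways of replacing $a$ by a *twin*: two chords with adjacent left ends and adjacent right ends. The diagram $D_\ell$ has a short chord inserted at the turning point of $\ell$. All these diagrams are normal.

**Step 3: exactness.** Replace every chord of $M$ by a twin, and insert a short chord on every line of $M$. The resulting words on the lines do not depend on the choices of twins and are preserved by (3). Fix these words.

Give the letters $\mathsf L$ on each line alternating signs $\varepsilon=\pm1$, with the last one positive. The *weight* of a diagram with these words is
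$$\sum_{\text{chords}}\varepsilon(\text{left end})\cdot\text{position}(\text{right end}).$$
Call a twin *good* if its positive chord has the later right end. Switching the right ends of a good twin lowers the weight by $2$.

Let $\widehat D$ be the diagram obtained from $(D,M)$ by always choosing the good twin, and filter by the weight of $\widehat D$. The associated graded differential preserves $\widehat D$.

Call the good twins and the short chords of $\widehat D$ its *features*. No two features share a chord, for two reasons.

* If a chord lies in two twins, the right ends of its two partners lie on opposite sides of its own. So only one of these twins is good.
* A short chord is positive, and any twin partner has a later right end. So it lies in no good twin.

The pairs $(D,M)$ giving $\widehat D$ therefore correspond to arbitrary subsets of its features, and they span a cube complex. Cohomology survives only when there are no features, and then $\gamma=|M|=0$. ∎

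**Corollary 2.** *Let $J$ be a set of univalent vertices of an open graph $S$. Let $Q_h(S;J)$ be the closed subspace where every point of $J$ is occupied. Then $H_c^k(Q_h(S;J))=0$ for $k<2h+s-|J|$.*

**Proof.** For $x\in J$, the complement of $Q_h(S;J)$ in $Q_h(S;J-x)$ is $Q_h(S-x;J-x)$. Use the long exact sequence and induction on $|J|$. ∎

## 3. The general connectivity bound

We describe $X$ by Kontsevich's stable ribbon graphs [K], with tails added. Choose a base point on each boundary component, different from the distinguished point. Spread out the ends of the arcs so that they are disjoint and avoid the base points.

Cut $F$ along a weighted arc family $w$. Form a graph $G(w)$ with:

* a vertex for each boundary circle of the cut surface;
* an edge for each arc, joining the circles containing its two sides, with length equal to its weight;
* an infinite tail for each base point, attached to the circle containing it.

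The orientations of the circles make $G(w)$ a ribbon graph, possibly disconnected. It has $r$ faces, each containing one tail.

Each piece of the cut surface, other than an unpunctured disc, defines a block. The block consists of the boundary circles of the piece and records its genus and punctures. The arcs are essential and pairwise nonparallel exactly when every vertex of valence at most two, counting tails, is occupied.

Conversely, such a decorated graph determines a surface with an arc family, up to homeomorphism. This identifies $X$ with the set of decorated metric ribbon graphs for which that surface is connected of genus $g$.

Deleting the arc dual to a non-loop edge contracts that edge, and the decoration changes by the collision rule of §2. Deleting the arc dual to a loop removes the loop and splits its vertex in two.

The *shape* $G$ of $w$ is obtained by forgetting the lengths and the decoration and erasing the bivalent vertices. It is an open graph. It has no automorphisms, because every component has a labelled tail. Let $G$ have $e$ bounded edges, $v$ vertices, and set of univalent vertices $J$.

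Fill in the punctures and compute the Euler characteristic of the cut surface. Erasing a bivalent vertex does not change $e-v$, so we get $2-2g-r+e=v-2h$, that is,
$$e+2h=2g-2+r+v. \tag{4}$$

Contracting a proper segment of an edge or tail preserves the shape. Deleting an arc dual to a whole edge of $G$ lowers $e$. Thus $e$ defines a finite filtration of $X$ by closed subcomplexes. Its successive differences are disjoint unions of the sets $X_G$ of points of shape $G$.

A point of $X_G$ consists of edge lengths and a decoration of $G$ occupying $J$. Cell by cell, and compatibly with faces, this identifies $X_G$ with the part of
$$\mathbb R_{>0}^{\,e}\times Q_h(G;J)$$
where the associated surface is connected. That part is open and closed, since connectedness depends only on which components of $G$ contain the points $a_j,b_j$.

By Corollary 2 and (4), $H_c^k(X_G)=0$ for
$$k<e+2h+s-|J|=(2g-2+r+s)+(v-|J|).$$
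Since $v\ge|J|$, we obtain $H_c^k(X)=0$ for $k<2g-2+r+s$. This holds over every field, so
$$\widetilde H_j(Arc(F);\mathbb Z)=0\qquad\text{for } j\le 2g+r+s-4 .$$

The first assertion of Theorem A now follows from the Hurewicz theorem and the next lemma.

**Lemma 3.** *$Arc(F)$ is simply connected unless $F=F_{0,1}^2$.*

**Proof.** The complex $Arc'(F)$ is contractible [Ha, Ht]. By Armstrong's theorem [A], it suffices to generate $PMC(F)$ by elements that have fixed points.

A Dehn twist fixes a vertex if its curve misses an essential arc. This holds for every nonperipheral curve, and also for the boundary curves when $r\ge2$. Since Dehn twists generate, this settles $r\ge 2$. For $r=1$, the group is generated by nonseparating twists if $g\ge1$, and by twists about pairs of punctures if $g=0$. The latter curves are nonperipheral when $s\ge3$. ∎

## 4. The description by stable curves

The remaining proofs use a framed form of the Kontsevich–Looijenga description [K, Lo]; compare [M, Z]. We do not claim it as new, but we prove the form that we need.

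Put $n=r+s$. Let $E$ be the space of isomorphism classes of pairs $(C,v)$, where $C\in\overline{\mathcal M}_{g,n}$ and $v=(v_1,\dots,v_r)$ are tangent vectors at the marked points $x_1,\dots,x_r$. Thus $E$ is the total space of the sum $T_1\oplus\dots\oplus T_r$ of tangent lines. Define $\|v_i\|$ using the canonical coordinate of the hyperbolic cusp at $x_i$. This norm is continuous, because hyperbolic metrics vary continuously away from nodes.

For $v\neq0$, call a component of $C$ *visible* if it carries a nonzero $v_i$. Let $\Sigma$ be the normalization of the union of the visible components. Contract each connected component of the union of the other components to a point. The images of the nodes and of the remaining marked points define blocks in $\Sigma$. Each block records the arithmetic genus contracted there and the labels of the marked points lying there. The *visible curve* of $(C,v)$ is $\Sigma$ with this decoration and the nonzero vectors $v_i$.

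**Proposition 4.** *There is a proper continuous surjection $\Psi:E\to X$, equivariant for $\mathbb R_+\times(S^1)^r$. The preimage of the cone point is the zero section. Two other points have the same image exactly when their visible curves are isomorphic.*

**Proof.** For $w\ne0$, let $p_i$ be the perimeter of the $i$th face of $G(w)$, not counting the tail. If $p_i=0$, that tail is a whole component. Discard it and give its block the label of $x_i$.

Delete the other tails, glue a half-infinite flat cylinder to each face, and add a point $x_i$ at its end. The vertical ray from the corner of the deleted tail gives a direction at $x_i$. Let $v_i$ have this direction and norm $p_i$. The result $\Sigma(w)$ is a visible curve, as one sees by attaching suitable curves at the blocks.

Strebel's theorem [S, §23] says that a connected pointed hyperbolic surface, with nonnegative perimeters that are not all zero, comes from a unique metric ribbon graph having the points of perimeter zero among its vertices. Hence $w\mapsto\Sigma(w)$ is a bijection onto the isomorphism classes of visible curves. This defines $\Psi$, with the stated fibres.

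Rotating $v_i$ slides the $i$th base point, which is Penner's circle action. The total weight of $\Psi(C,v)$ is $\frac12\sum\|v_i\|$, so properness will follow from continuity.

Since $X$ is metrizable, it suffices to test continuity on sequences $(C_k,v_k)\to(C,v)$ from the dense set where the curve is smooth and no vector vanishes. Passing to a subsequence, we may assume that $v\neq0$, that the $w_k=\Psi(C_k,v_k)$ lie in one cell, and that $w_k\to w$. We must identify $\Sigma(w)$ with the visible curve of $(C,v)$.

Choose $\epsilon_k\to0$ slowly compared with $|w_k-w|$. Outside the $\epsilon_k$-neighbourhoods of the vertices, map each edge of $G(w)$ isometrically into the corresponding edge of $G(w_k)$, matching midpoints. Interpolate linearly around each face. Then interpolate up each cylinder to a similarity that matches the marked rays.

This gives embeddings $f_k$ into $C_k$ of the complement in $\Sigma(w)$ of shrinking discs about the vertices. They have the following properties.

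* Their quasiconformal dilatations tend to $1$.
* They are conformal on fixed discs about the $x_i$ and preserve the marked directions.
* The complementary regions of their images have the topological types recorded by the decoration of $w$. At an unoccupied vertex the region is an unmarked disc.

Let $\Sigma^*$ be a component of $\Sigma(w)$ with the $x_i$ and the occupied points removed. Let $C_k^*$ be $C_k$ minus its marked points. By the last property, $f_k$ induces an injection $\pi_1\Sigma^*\to\pi_1C_k^*$.

By the quasiconformal Schwarz lemma, the $f_k$ are locally equicontinuous for the hyperbolic metrics. Two fixed noncommuting loops therefore have images with based representatives of bounded length. By the collar lemma, the image of their base point stays in a fixed thick part.

The thick parts of $C_k^*$ converge to those of $C$. So a subsequence of the $f_k$ converges, away from the vertices, to a holomorphic map $f$ into a component $C'$ of $C$ minus its nodes and marked points. The map $f$ is nonconstant because the two loops stay essential. By Hurwitz's theorem it is injective, so it extends to an isomorphism of the compactified surfaces.

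A vertex maps to a puncture of $C'$ exactly when a small loop around it is essential in $C_k^*$, that is, exactly when it is occupied. Different components of $\Sigma(w)$ have disjoint images. By Cauchy's formula the derivatives of $f_k$ at $x_i$ converge, so the directions agree. The norms agree by continuity. Finally, the blocks, genera and labels agree, because on both sides they are read from the complementary regions. ∎

In particular, $Arc_\#(F)$ is the space of smooth curves with all $v_i\ne0$, modulo $\mathbb R_+$. This is the conformal model of $M(F)/\mathbb R_+$.

Forgetting a puncture defines a continuous map of the spaces $E$, by pushing the vectors forward along the stabilization map. It respects isomorphism of visible curves, so it descends to a continuous map of the cones $X$. We shall also use the fact that a continuous homogeneous map of cones is proper if only the cone point maps to the cone point.

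## 5. Genus zero

**Proof of the second assertion of Theorem A.** By Lemma 3, it suffices to show that $H_c^k(X)=0$ for $k<n-1$, over every field. We use induction on $n$, and for fixed $n$ on $r$.

Consider Kapranov's map $\kappa:X\to\mathbb C^{n-1}/\mathbb C$ [Ka]. If $v_r\ne0$, this vector identifies the component of $x_r$, minus $x_r$, with $\mathbb C$ up to translation. The map $\kappa$ records where the other marked points lie or are attached. If $v_r=0$, put $\kappa=0$. The differences of the coordinates are forgetful maps to three-pointed curves, so $\kappa$ is continuous.

If $r=1$, then $\kappa$ is a homeomorphism, and $2n-4\ge n-1$. If $r\ge2$, then $\kappa^{-1}(0)=X(F_{0,r-1}^{s+1})$ satisfies the claim by induction.

Stratify the nonzero configurations by recording those clusters $A_1,\dots,A_m$ of coincident points that contain a boundary label. Here $m\ge1$. The remaining $t$ punctures avoid these clusters but may meet each other.

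Such a stratum is a hyperplane arrangement complement of complex dimension $m+t-1\geq 1$. Its compactly supported cohomology vanishes below that degree. Its preimage under $\kappa$ is its product with $\prod Y(A_j)$. Here $Y(A)=\mathbb C$ if $|A|=1$. Otherwise $Y(A)$ is the cone $X$ of the genus zero surface with labels $A$ and one further puncture.

By induction, $H_c^k(Y(A))=0$ for $k<|A|$. So the compactly supported cohomology of the preimage vanishes below degree
$$m+t-1+\sum_j|A_j|=n-2+m\ge n-1. \qquad ∎$$

**Proof of Theorem B(1).** Forgetting all punctures but the $j$th gives a map
$$(\xi_j,\eta_j):X(F_{0,2}^s)\to X(F_{0,2}^1)=\mathbb C^2.$$
On a smooth curve with $x_1=0$, $x_2=\infty$, $v_1=a\partial_z$, $v_2=b\partial_{1/z}$ and punctures $z_j$, it equals $(a/z_j,\,bz_j)$. We obtain a proper map
$$X(F_{0,2}^s)\longrightarrow\{\xi_1\eta_1=\dots=\xi_s\eta_s\}\subset\mathbb C^{2s}.$$

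This map is bijective. The common product is nonzero exactly when $v_1,v_2$ are nonzero and lie on one component, and then the formula above recovers the visible curve. Otherwise the nonzero $\xi_j$ and the nonzero $\eta_j$ separately describe the visible components through $x_1$ and $x_2$.

The closed set where the product vanishes is $\{\xi\eta=0\}^s$, whose $H_c^{s+1}$ has dimension $2s$. Its complement is $(\mathbb C^*)^{s+1}$, whose $H_c^{s+2}$ has dimension $s+1$. The long exact sequence gives $\dim H_c^{s+1}(X)\ge s-1$. ∎

## 6. The four manifolds

**Proof of Theorem C.** Oriented real vector bundles of rank at least three over $S^2$ are classified by $w_2$. For a complex bundle, $w_2$ is the degree modulo $2$.

*Genus zero.* Let $r+s=4$. Every invisible component is a three-pointed sphere, determined by its labels, so $\Psi$ is injective off the zero section. Each $T_i$ has degree $-1$ on $\overline{\mathcal M}_{0,4}=\mathbb P^1$. Thus $Arc(F)$ is the sphere bundle of $\mathcal O(-1)^{\oplus r}$. This bundle is trivial for $r=2,4$ and nontrivial for $r=3$.

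*Genus one.* Let $\Delta\subset\overline{\mathcal M}_{1,2}$ be the divisor where both points lie on a rational tail. The only reducible curve outside $\Delta$ consists of two three-pointed spheres. So the only identification made by $\Psi$, off the zero section, is to forget the genus one component over $\Delta$.

Both $T_1$ and $T_2$ are isomorphic to $\lambda^{-1}(-\Delta)$, where $\lambda$ is the Hodge bundle. Fix an isomorphism between them. On $\Delta$ both are trivialized by the rigid rational tail. In these trivializations the isomorphism is constant, since $\Delta$ is compact and connected.

We use the Weierstrass contraction of $\overline{\mathcal M}_{1,2}$ to $\mathbb P(2,3,4)$; compare [Sm]. Take $0\neq u\in T_1$ away from $\Delta$. Forgetting $x_2$ gives a smooth or nodal cubic. It has a unique equation $y^2=x^3+cx+d$ for which the local coordinate $x/y$ at $x_1$ has derivative $1$ on $u$. Let $(a,b)$ be the image of $x_2$.

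The map $u\mapsto(a,b,c)$ is $\mathbb C^*$-equivariant with weights $(2,3,4)$. Since $\overline{\mathcal M}_{1,2}$ is the universal curve over $\overline{\mathcal M}_{1,1}$, it is a bijection onto the complement of $\{c=0,\ b^2=a^3\}$ in $\mathbb C^3$.

Near $\Delta$, choose a nonvanishing tangent vector $u_0$ on the cubic, and let $\zeta$ be the value of the corresponding $x/y$ at $x_2$. Then $\zeta u_0$ extends to a nonvanishing section of $T_1$. Its image $(\zeta^2a,\zeta^3b,\zeta^4c)$ tends to $(1,1,0)$ along $\Delta$. So the map extends to a proper surjection $T_1\to\mathbb C^3$. Off the zero section, it only forgets the genus one component over $\Delta$.

Writing $(v_1,v_2)=(z_1u,z_2u)$, we conclude that
$$X-\{0\}\;\cong\;\big((\mathbb C^3-0)\times(\mathbb C^2-0)\big)/\mathbb C^*,$$
with weights $(2,3,4;-1,-1)$. Projection to $[z_1:z_2]$ identifies this with the complement of the zero section in $\mathcal O(-2)\oplus\mathcal O(-3)\oplus\mathcal O(-4)$ over $\mathbb P^1$. The group $\mathbb R_+$ acts on the fibres with positive weights, so $Arc(F_{1,2}^0)$ is the sphere bundle. The degree is odd, so this is $S^2\tilde\times S^5$.

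All four complexes are PL manifolds [P2]. By the Casson–Sullivan Hauptvermutung [R], homeomorphic closed simply connected PL manifolds of dimension at least five with no $2$-torsion in $H_3$ are PL homeomorphic. This applies to all four. ∎

## 7. The homology of the mapping class group inside the arc complex

Coefficients are now rational.

**Proof of Theorem B(2).** Put $X_s=X(F_{g,1}^s)$. By Proposition 4, a point of $X_s$ is a connected closed Riemann surface $\Sigma$ with a nonzero tangent vector $v$ at a point $x$, together with a decoration of $\Sigma-x$ of rank $h=g-g(\Sigma)$. We represent the cone point by $\mathbb P^1$ with a single occupied point. None of these objects has a nontrivial automorphism.

Let $f:X_1\to X_0$ forget the label. A label can be placed at any point of
$$\Sigma^\circ=(\Sigma-x)/(\text{each block identified to a point}).$$
Hence the forgetful maps give a bijection from $X_s$ to the $s$-fold fibre power of $f$. It is continuous and proper, so it is a homeomorphism.

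We next split $Rf_!\mathbb Q$. The fibre over the cone point is $\mathbb C\cdot e_0$. Here $e_0$ is $\mathbb P^1$ with $x=0$, $v=\partial_z$, the label at $1$ and the genus at $\infty$. Extend $te_0\mapsto t$ to a continuous $\mathbb C^*$-equivariant function $\phi:X_1\to\mathbb C$. To do so, apply Tietze's theorem on the arc complex, average over the circle, and extend homogeneously.

The map $(f,\phi):X_1\to X_0\times\mathbb C$ is proper. Pullback along it gives a morphism
$$\mathbb Q[-2]\longrightarrow Rf_!\mathbb Q. \tag{5}$$

Fix a point of $X_0$, and a local coordinate $\zeta$ at $x$ with $d\zeta(v)=1$. As the labelled point $y$ tends to $x$, the point with tangent vector $\zeta(y)v$ tends to $e_0$. Thus $\phi\sim1/\zeta(y)$. It follows that the fibre of $f$ is homeomorphic to $\Sigma^\circ$, and that $\phi$ has degree one on it.

So (5) is an isomorphism on second cohomology sheaves. Since $H_c^0(\Sigma^\circ)=0$, we obtain
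$$Rf_!\mathbb Q\cong\mathcal V[-1]\oplus\mathbb Q[-2],\qquad\mathcal V=R^1f_!\mathbb Q .$$

The stalk $H_c^1(\Sigma^\circ)$ of $\mathcal V$ has dimension
$$2g(\Sigma)+\sum_B(|B|-1)\le 2g-h.$$
Thus $\Lambda^{2g}\mathcal V$ vanishes outside the open set $U\subset X_0$ of smooth curves of genus $g$. On $U$ it is constant of rank one, because the monodromy is symplectic. So $\Lambda^{2g}\mathcal V$ is the extension by zero of $\mathbb Q_U$.

By the Künneth formula,
$$H_c^*(X_s)=H_c^*\big(X_0;(Rf_!\mathbb Q)^{\otimes s}\big).$$
For $s\ge2g$, this tensor power has $\Lambda^{2g}\mathcal V[-2g-2(s-2g)]$ as a direct summand. Therefore $H_c^k(U)$ is a summand of $H_c^{k+2s-2g}(X_s)$.

Finally, $U$ is an oriented manifold of dimension $6g-2$ and a $K(\Gamma_{g,1},1)$. Take $k=6g-2-j$ and apply Poincaré duality. ∎

**Proof of Theorem B(3).** Let $\Gamma_g$ be the mapping class group of the closed surface. Chan, Galatius and Payne [CGP] proved that $H^{4g-6}(\Gamma_g)\ne0$ for the stated values of $g$. Harer [Ha] proved that $\Gamma_g$ has virtual cohomological dimension $4g-5$.

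The fibre of $B\Gamma_{g,1}\to B\Gamma_g$ is the unit tangent bundle of the surface, a closed oriented $3$-manifold. In the Serre spectral sequence, $E_2^{4g-6,3}$ is nonzero. No differential enters the top row, and all differentials leaving this term have zero target. Hence $H^{4g-3}(\Gamma_{g,1})\ne0$.

Apply part (2) with $s=2g$ and $j=4g-3$. Then $N=10g-3$ and $N-2g-j=4g$. ∎

## 8. Rational homology spheres

**Proof of Theorem D.** Put $Y=Arc(F)$ and $d=3g-3+n$, so that $N+1=2d+2r$. The sphere bundle of $E$ is a closed oriented orbifold, and $\Psi$ is a homeomorphism over $Arc_\#(F)$. So $H_N(Y)\ne0$ for every $F$. Suppose that $Y$ has the rational homology of a sphere, necessarily of dimension $N$.

*The case $r\ge2$.* We extend Sullivan's argument from [P2]. The torus $(S^1)^r$ acts on $Y$ without fixed points and with finitely many orbit types. By Borel's theorem [B, Ch. XIII], the fixed set of each codimension one subtorus $K$ is a rational cohomology sphere of some dimension $n(K)\ge-1$, and
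$$N+1=\sum_K(n(K)+1).$$
If $K$ omits one circle factor, its fixed set is $Arc(F_{g,1}^{n-1})$, so $n(K)=2d+1$. Therefore $2d+2r\ge r(2d+2)$. This forces $d=0$, so $F$ is in the list (1).

*The case $r=1$, $g=1$.* If $s\ge2$, Theorem B(2) with $j=0$ gives $H^{N-2}(Y)\neq0$, a contradiction.

*The case $r=1$, $g\ge2$.* Put $Y_\infty=Y-Arc_\#(F)$. The irreducible one-nodal curves form an open subset of $Y_\infty$. The circle bundle over $\overline{\mathcal M}_{g-1,n+2}$ maps to $Y_\infty$ with nonzero degree over this subset, so $H_{N-2}(Y_\infty)\ne0$.

The group $PMC(F)$ has finite abelianization for $g\ge2$. By duality,
$$H_{N-1}(Y,Y_\infty)\cong H^1(PMC(F))=0.$$
Hence $H_{N-2}(Y_\infty)$ injects into $H_{N-2}(Y)$, a contradiction.

All remaining surfaces are in the list (1). ∎

## References

[A] M. A. Armstrong, On the fundamental group of an orbit space, *Proc. Cambridge Philos. Soc.* 61 (1965).

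[B] A. Borel, *Seminar on Transformation Groups*, Ann. of Math. Studies 46 (1960).

[BE] F. Boes, D. Egas Santander, On the homotopy type of the space of Sullivan diagrams, arXiv:1705.07499.

[BHLR] D. Bar-Natan, I. Halacheva, L. Leung, F. Roukema, Some dimensions of spaces of finite type invariants of virtual knots, arXiv:0909.5169.

[CGP] M. Chan, S. Galatius, S. Payne, Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$, *J. Amer. Math. Soc.* 34 (2021).

[Ha] J. Harer, The virtual cohomological dimension of the mapping class group of an orientable surface, *Invent. Math.* 84 (1986).

[Ht] A. Hatcher, On triangulations of surfaces, *Topology Appl.* 40 (1991).

[K] M. Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy function, *Comm. Math. Phys.* 147 (1992).

[Ka] M. Kapranov, Veronese curves and Grothendieck–Knudsen moduli space $\overline M_{0,n}$, *J. Algebraic Geom.* 2 (1993).

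[Lo] E. Looijenga, Cellular decompositions of compactified moduli spaces of pointed curves, arXiv:alg-geom/9412002.

[Lu] F. Luo, On Teichmüller spaces of surfaces with boundary, *Duke Math. J.* 139 (2007).

[M] G. Mondello, Riemann surfaces with boundary and natural triangulations of the Teichmüller space, arXiv:0804.0605.

[P1] R. C. Penner, Decorated Teichmüller theory of bordered surfaces, arXiv:math/0210326.

[P2] R. C. Penner, The structure and singularities of arc complexes, arXiv:math/0410603; *J. Topol.* 1 (2008).

[P3] R. C. Penner, Probing mapping class groups using arcs, arXiv:math/0505595.

[Pu] A. Putman, The rational homology of quotients of the curve complex, arXiv:2610.10775.

[R] A. Ranicki (ed.), *The Hauptvermutung Book*, Kluwer (1996).

[S] K. Strebel, *Quadratic Differentials*, Springer (1984).

[Sm] D. Smyth, Modular compactifications of the space of pointed elliptic curves I, *Compos. Math.* 147 (2011).

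[St] R. Stanley, An equivalence relation on the symmetric group and multiplicity-free flag $h$-vectors, *J. Comb.* 3 (2012).

[Z] D. Zvonkine, Strebel differentials on stable curves and Kontsevich's proof of Witten's conjecture, arXiv:math/0209071.
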